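\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\RR{{\mathbb R}}
\newcommand\HH{{\mathbb H^2}}
\newcommand\EE{{\mathbb E^2}}
\newcommand\XX{{\mathbb X}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Rigidity under arbitrary symmetry in the hyperbolic plane,\\ the Euclidean plane and the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise generic forced-symmetric rigidity in the hyperbolic plane, the Euclidean plane and the sphere, for every group of isometries acting freely on the vertices. A gain graph is independent exactly when it satisfies the natural sparsity count and avoids one explicit family of subgraphs. This family is built from Bottema's mechanism and exists only when the group contains a Klein four-group. The result extends a theorem of Dewar, La Porta, Monks, Nixon, Stokes and Vermant from surface groups to all Fuchsian groups, to non-orientable surfaces and to reflection groups. It also settles the open cases of even dihedral groups, wallpaper groups with fixed lattice, and spherical point groups. As an application we prove a conjecture of the same authors: a simple graph has a rigid placement by shortest geodesics on a closed hyperbolic surface if and only if it has a spanning $(2,0)$-tight subgraph.
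\end{abstract}

\section{Introduction}

The theorem of Pollaczek-Geiringer and Laman \cite{PG,Laman} decides the rigidity of a generic plane framework by counting edges. One would like a similar answer when the framework and its motions must respect a group $\Gamma$ of isometries. Such a framework is encoded by a finite $\Gamma$-gain graph. When $\Gamma$ is discrete it can also be viewed as a framework on the quotient surface or orbifold.

So far the problem has been treated one class of groups at a time. In the Euclidean plane it is solved for translation lattices \cite{Ross}, for finite cyclic groups \cite{MT,JKT}, for dihedral groups of order $2k$ with $k$ odd \cite{JKT}, for all orientation-preserving groups \cite{Bernstein}, and for the wallpaper groups $pm$, $cm$ and $pg$ \cite{EKS}. Several families of point groups on the sphere are treated in \cite{NS}. For dihedral groups with $k$ even, Jord\'an, Kaszanitzky and Tanigawa \cite{JKT} showed that the expected count is not sufficient, and no characterisation has been found since (see \cite{CNSW,LS}).

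In the hyperbolic plane, Dewar, La Porta, Monks, Nixon, Stokes and Vermant \cite[Theorem 1.1]{D} recently proved that for the fundamental group of a closed orientable surface, the isostatic gain graphs are the $(2,3,1,0)$-gain tight ones. They also handled cyclic Fuchsian groups, and raised the extension to co-compact Fuchsian groups with torsion \cite[Remark 8.3]{D}.

We remove all hypotheses on the group. Let $\XX$ be the hyperbolic plane $\HH$, the Euclidean plane $\EE$ or the sphere. On the sphere, changing a gain $\gamma$ to $-\gamma$ only changes the sign of a constraint, so we always replace $\Gamma$ by its image $\{(\det\gamma)\gamma:\gamma\in\Gamma\}$ in $\mathrm{SO}(3)$. For a group $\Lambda$ of isometries, let $d(\Lambda)$ be the dimension of the space of $\Lambda$-invariant Killing fields. For a connected gain graph $H$, let $d(H)$ be this number for its gain group. We call a gain graph \emph{gain sparse} if
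\begin{equation}\label{eq:count}
|E(H)|\le 2|V(H)|-d(H)
\end{equation}
for every connected subgraph $H$ with at least one edge. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any group of isometries of $\XX$. For a $\Gamma$-gain graph $G=(V,E)$ the following are equivalent:
\begin{enumerate}
\item $G$ is $\Gamma$-independent;
\item $G$ is gain sparse and has no Bottema subgraph.
\end{enumerate}
Hence, unless $|V|=1$ and $\Gamma$ is trivial, $G$ is $\Gamma$-isostatic if and only if it satisfies (2) and $|E|=2|V|-d(\Gamma)$, and $G$ is $\Gamma$-rigid if and only if it has such a spanning subgraph.
\end{theorem}

Bottema graphs are defined in Section~\ref{sec:graphs}. They are doubled even cycles with gains in a Klein four-group, in which edges may be replaced by Laman graphs. Flexible doubled cycles, beginning with Bottema's mechanism \cite{Bottema}, already appear in \cite{JKT}. What is new is that there are no other obstructions. In the hyperbolic plane we obtain the following.

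\begin{corollary}\label{cor:hyp}
Let $\Gamma$ be a group of isometries of $\HH$.
\begin{enumerate}
\item Every gain sparse $\Gamma$-gain graph is $\Gamma$-independent if and only if $\Gamma$ does not contain the reflections in two perpendicular lines.
\item If $\Gamma$ is discrete, non-cyclic and has no reflections, then a $\Gamma$-gain graph is $\Gamma$-isostatic if and only if it is $(2,3,1,0)$-gain tight.
\end{enumerate}
\end{corollary}

Part (2) covers every non-cyclic Fuchsian group, with elliptic and parabolic elements allowed, and every closed non-orientable hyperbolic surface. We also prove \cite[Conjecture 8.4]{D}, without assuming orientability.

\begin{theorem}\label{thm:surface}
Let $M$ be a closed hyperbolic surface. A simple graph has an infinitesimally rigid placement in $M$, in which every edge is the unique shortest geodesic between its ends, if and only if it has a spanning $(2,0)$-tight subgraph.
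\end{theorem}

As in \cite{D}, the group is fixed rather than allowed to deform, and it acts freely on the vertices.

The proofs in \cite{JKT,D} are inductions on Henneberg-type moves. Ours instead decomposes a framework into rigid bodies, in the spirit of the rank formula of Lov\'asz and Yemini \cite{LY}. We use Connelly's observation \cite{Connelly} that a stress of a generic framework persists along a motion. A triangle of forces with fixed side lengths cannot flex, so at least four bodies meet at each stressed joint. A count then reduces the problem to $4$-regular circuits, which we classify by linear algebra.

Section~\ref{sec:graphs} introduces gain graphs. Section~\ref{sec:rigidity} sets up the three geometries and proves necessity. Section~\ref{sec:circuits} classifies the $4$-regular circuits, and Section~\ref{sec:bodies} proves a rank formula and deduces Theorem~\ref{thm:main}. Section~\ref{sec:surface} proves Theorem~\ref{thm:surface}.

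\section{Symmetric graphs}\label{sec:graphs}

\subsection{Gain graphs}

A \emph{$\Gamma$-gain graph} is a finite directed multigraph $G=(V,E)$ with an element of $\Gamma$, its \emph{gain}, on each edge. We identify the edges $u\xrightarrow{g}v$ and $v\xrightarrow{g^{-1}}u$. Repeated edges and loops with identity gain are allowed, although they violate \eqref{eq:count}.

The \emph{lift} of $G$ has vertices $\gamma v$ for $\gamma\in\Gamma$ and $v\in V$, and edges $\{\gamma u,\gamma gv\}$ for $\gamma\in\Gamma$ and each edge $u\xrightarrow{g}v$. We say that $\gamma v$ lies \emph{over} $v$, and we identify $v$ with $1v$. Choosing other representatives of the vertex orbits changes the gains by \emph{switching}. We do not distinguish gain graphs that differ in this way.

The \emph{gain group} of a connected gain graph consists of the gains of the closed walks at a base vertex. It is well defined up to conjugacy. After switching the gains of a spanning tree to $1$, it is generated by the gains of the edges. The graph is \emph{balanced} if this group is trivial.

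\subsection{Sparsity and Bottema graphs}

A graph is \emph{$(2,\ell)$-sparse} if $|E(H)|\le2|V(H)|-\ell$ for every subgraph $H$ with an edge. It is \emph{$(2,\ell)$-tight} if moreover equality holds for the whole graph. A gain graph is \emph{$(2,3,1,0)$-gain tight} if it is $(2,0)$-tight, its connected subgraphs with cyclic gain group are $(2,1)$-sparse, and its balanced subgraphs are $(2,3)$-sparse.

\begin{definition}
Let $r,s\in\Gamma$ generate a Klein four-group and let $n\ge2$ be even. The corresponding \emph{Bottema cycle} has vertices $v_0,\dots,v_{n-1}$. For $0\le i\le n-2$ it has two edges from $v_i$ to $v_{i+1}$, with gains $1$ and $r$. It has two further edges from $v_{n-1}$ to $v_0$, with gains $s$ and $rs$.

A \emph{Bottema graph} is obtained from a Bottema cycle by replacing each edge $u\xrightarrow{g}v$ with a balanced $(2,3)$-tight graph that contains $u$ and $v$ and in which the paths from $u$ to $v$ have gain $g$. The remaining vertices of these pieces are new and distinct. A piece may be the edge itself.
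\end{definition}

A Bottema graph satisfies $|E|=2|V|$.

\section{Symmetric rigidity in constant curvature}\label{sec:rigidity}

\subsection{A common linear model}

We use the projective description of infinitesimal rigidity \cite{CW,Izmestiev}. Realise $\XX$ as the surface $\kappa(x_1^2+x_2^2)+x_3^2=1$ in $\RR^3$, where $\kappa\in\{-1,0,1\}$ is the curvature and $x_3>0$ if $\kappa\le0$. Isometries are then linear maps of determinant $\pm1$. Record a tangent vector $\xi$ at $x$ by the linear form
\[
\mu(y)=\xi_1y_1+\xi_2y_2+\kappa\xi_3y_3\quad(\kappa\ne0),\qquad\qquad \mu(y)=\xi\cdot(y-y_3x)\quad(\kappa=0).
\]
This identifies $T_x\XX$ with the space of forms vanishing at $x$. For linearly independent $x,y\in\XX$, velocities $\mu$ at $x$ and $\nu$ at $y$ preserve the distance to first order exactly when $\mu(y)+\nu(x)=0$.

The Killing fields are the maps $x\mapsto\det(X,x,\cdot)$ with $X\in\RR^3$, and we identify such a field with $X$. It vanishes at $x$ only if $X$ is a multiple of $x$. Counting dimensions, any two velocities as above that preserve the distance come from a unique Killing field. We call it the Killing field of the pair.

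An isometry $\gamma$ acts on Killing fields by the matrix $(\det\gamma)\gamma$. In linear algebra we always let $\gamma$ denote this matrix, so that $\Gamma\le\mathrm{SL}(3,\RR)$. The sign does not affect any of the equations below. Thus $d(\Lambda)=\dim\Fix(\Lambda)$, where $\Fix(\Lambda)\subseteq\RR^3$ is the space of fixed vectors. The word \emph{translation} always means a translation of $\EE$.

\begin{lemma}\label{lem:iso}
\begin{enumerate}
\item Every $g\in\Gamma$ has eigenvalue $1$. If $g$ is neither the identity nor a translation, then $\Fix(g)$ is a line. If such a $g$ has a two-dimensional eigenspace, then it is an involution. Every involution satisfies $1+g=2o\otimes\ell$ for a vector $o$ and a linear form $\ell$ with $\ell(o)=1$.
\item If none of $g,h,g^{-1}h$ is the identity or a translation, then $\det(x,gx,hx)$ is not identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
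The first two claims in (1) follow from the classification of isometries. The others follow because $\det g=1$ forces the eigenvalues to be $1,-1,-1$.

For (2) with $\kappa\neq0$, take a point $x$ on the invariant complex conic $\kappa(x_1^2+x_2^2)+x_3^2=0$ that is not an eigenvector of $g$, $h$ or $g^{-1}h$. Three distinct points of a smooth conic are not collinear. For $\kappa=0$, the linear parts $1,A,B\in\mathrm O(2)$ of the three isometries are distinct. For almost all $z\in\RR^2$ the points $z,Az,Bz$ are distinct points of a circle, so they are not collinear. Hence neither are the three images of $tz$ for large $t$.
\end{proof}

\subsection{Motions and independence}

A \emph{placement} of $G$ is a map $p:V\to\XX$. A \emph{motion} is a family of linear forms $(\mu_v)_{v\in V}$ satisfying
\begin{equation}\label{eq:motion}
\mu_v(p_v)=0\quad(v\in V),\qquad\qquad \mu_u(gp_v)+\mu_v(g^{-1}p_u)=0\quad(u\xrightarrow{g}v\in E).
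\end{equation}
Extend $p$ and $\mu$ to the lift by $p_{\gamma v}=\gamma p_v$ and $\mu_{\gamma v}=\mu_v\circ\gamma^{-1}$. The edge equations then read $\mu_a(p_b)+\mu_b(p_a)=0$ for all edges $ab$ of the lift. Restricted to the tangent spaces they are, up to scaling, the rows of the orbit rigidity matrix \cite{SW,D}.

Let $\rank G$ be the maximum rank of this matrix over all placements. Then $G$ is \emph{$\Gamma$-independent} if $\rank G=|E|$, \emph{$\Gamma$-rigid} if $\rank G=2|V|-d(\Gamma)$, and \emph{$\Gamma$-isostatic} if both hold. (A single vertex with trivial $\Gamma$ also counts as rigid.) A \emph{circuit} is a gain graph without isolated vertices whose edge set is minimally dependent.

Independence involves only the subgroup generated by the gains, so we assume that $\Gamma$ is countable. Let $K$ be the field of real numbers that are algebraic over the field generated by the matrix entries of $\Gamma$. A placement is \emph{generic} if the $2|V|$ numbers $(p_v)_1,(p_v)_2$ are algebraically independent over $K$. Generic placements attain the maximum rank, and from now on $p$ is generic. Let $K_u$ be the field generated over $K$ by the coordinates of the points $p_v$ with $v\ne u$. We use two consequences of genericity throughout.
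\begin{enumerate}
\item[(G1)] A polynomial over $K$ that is homogeneous in each $p_v$ and vanishes at $p$ is zero. So is a homogeneous polynomial over $K_u$ that vanishes at $p_u$.
\item[(G2)] If $a\ne b$ are vertices of the lift, then $p_a,p_b$ are linearly independent. If $c$ lies in neither of their orbits, then $p_a,p_b,p_c$ is a basis.
\end{enumerate}

\subsection{Necessary conditions}

\begin{proposition}\label{prop:nec}
A $\Gamma$-independent gain graph is gain sparse and has no Bottema subgraph.
\end{proposition}

\begin{proof}
A loop with identity gain gives a zero row, so there is no such loop. Let $H$ be a connected subgraph with an edge, switched so that its gains lie in its gain group. The Killing fields invariant under this group give motions of $H$. Each is determined by its motion, since the lift of an edge has two distinct ends. This proves \eqref{eq:count}.

Now consider a Bottema cycle. Write $1+r=2o\otimes\ell$ and $v_n=sv_0$, and put $t_i=\mu_{v_i}(o)/\ell(p_{v_i})$. Since $s$ commutes with $r$, it multiplies $o$ and $\ell$ by the same sign, so $t_n=t_0$. The two edge equations between $v_i$ and $v_{i+1}$ add up to
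\[
2\ell(p_{v_i})\ell(p_{v_{i+1}})(t_i+t_{i+1})=0 .
\]
As $n$ is even, $\sum_{i=0}^{n-1}(-1)^i(t_i+t_{i+1})$ vanishes identically. So the $2n$ rows are dependent, and the cycle has a non-zero motion. Extend it to a Bottema graph by moving each piece with the Killing field of the edge it replaces. A gain graph with $2|V|$ edges and a non-zero motion is dependent.
\end{proof}

\section{Articulated circuits are Bottema cycles}\label{sec:circuits}

A $4$-regular circuit has $2|V|$ edges, so its motions form a line.

\begin{definition}
A loopless $4$-regular circuit is \emph{articulated} if, under a non-zero motion, any two edges of its lift with a common end have different Killing fields.
\end{definition}

The aim of this section is the following classification.

\begin{theorem}\label{thm:circuits}
Every articulated circuit is a Bottema cycle.
\end{theorem}

Fix an articulated circuit $D$. Its vertex set may be any subset of $V$. We begin with three observations.
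\begin{enumerate}
\item[(A1)] $D$ is connected and $d(D)=0$. Otherwise its motion would be given by a single Killing field.
\item[(A2)] If a vertex $a$ of the lift is adjacent to $b$ and $gb$, where $g\neq1$, then $g$ is not a translation. Otherwise $b$ and $gb$ would have the same Euclidean velocity. By (G2) so would $a$, and the two edges would have the same Killing field.
\item[(A3)] Any three neighbours of a vertex of the lift are placed at a basis of $\RR^3$. This follows from (G2), (A2) and Lemma~\ref{lem:iso}(2).
\end{enumerate}

\subsection{Moving one vertex}

Fix $u\in V(D)$ and let $w_1,\dots,w_4$ be its neighbours in the lift. By (A3) there is a relation $\sum c_ip_{w_i}=0$, unique up to scale, with non-zero $c_i\in K_u$. Since $D-u$ is independent, its motions form a two-dimensional space $Z'$, which is defined over $K_u$. Let $\mu^0\in Z'$ be the restriction of a non-zero motion of $D$.

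\begin{lemma}\label{lem:vertex}
\begin{enumerate}
\item $\sum c_i\mu_{w_i}=0$ for all $\mu\in Z'$.
\item No non-zero multiple of $\mu^0$ is defined over $K_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $\mu\in Z'$ \emph{extends to} $x\in\RR^3$ if some form $\nu$ satisfies $\nu(x)=0$ and $\nu(p_{w_i})=-\mu_{w_i}(x)$ for all $i$. With $x$ in place of $p_u$, the system \eqref{eq:motion} for $D$ is square. Its determinant is homogeneous in $x$ and vanishes at $p_u$, so it vanishes identically by (G1). As the $p_{w_i}$ span $\RR^3$, it follows that for every $x$ some non-zero $\mu\in Z'$ extends to $x$. Likewise $\mu^0\ne0$.

We claim that $\mu^0$ does not extend to all points of a non-empty open subset of a plane $P$, where $P$ is any two-dimensional subspace containing $p_u$. Suppose that it does. The form $\nu=\nu_x$ depends linearly on $x$, so $\nu_x(x)=0$ on all of $P$. Hence $\nu_x(y)+\nu_y(x)=0$ for $x,y\in P$, and there is an $X$ with $\nu_x=\det(X,x,\cdot)$ for $x\in P$. If $p_{w_i}\notin P$, then the forms $\mu^0_{w_i}$ and $\det(X,p_{w_i},\cdot)$ agree on $P$ and at $p_{w_i}$. They are therefore equal, and $X$ is the Killing field of the edge $uw_i$. By (A3) this holds for at least two indices $i$, which is impossible as $D$ is articulated.

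(1) Put $\lambda(\mu)=\sum c_i\mu_{w_i}$. If $\mu$ extends to $x$, then $\lambda(\mu)(x)=0$. Suppose that $\lambda\ne0$ on $Z'$. By (G1), the subspace $\{\mu\in Z':\lambda(\mu)(x)=0\}$ is a line for $x=p_u$, and hence for all nearby $x$. Choose a plane $P$ with $p_u\in P\subseteq\ker\lambda(\mu^0)$. For $x\in P$ near $p_u$ that line is spanned by $\mu^0$. So $\mu^0$ extends to $x$, contrary to the claim.

(2) Suppose that $\mu^0$ is defined over $K_u$. By (1), the equations $\nu_x(p_{w_i})=-\mu^0_{w_i}(x)$ define $\nu_x$ for all $x$. The quadratic form $\nu_x(x)$ is defined over $K_u$ and vanishes at $p_u$, so it is zero. Thus $\mu^0$ extends to every $x$, contrary to the claim.
\end{proof}

\begin{lemma}\label{lem:linear}
There are functions $\omega_e(x)$ of $x\in\RR^3$, for $e\in E(D)$, with the following properties. If $e$ is incident with $u$, then $\omega_e$ is a non-zero constant. Otherwise $\omega_e$ is a non-zero linear form. When $p_u$ is replaced by $x$, every vertex $a$ of the lift satisfies
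\begin{equation}\label{eq:eq}
\sum_{b\sim a}\omega_{ab}(x)\,p_b=0\qquad\text{for all }x.
\end{equation}
The numbers $\omega_e(p_u)$ are the coefficients of the row dependence of $D$, which is unique up to scale.
\end{lemma}

\begin{proof}
Add the four edge equations at $u$ with coefficients $c_i$. The result is the functional $\sum c_i\mu_{w_i}(x)$, which vanishes on $Z'$ by Lemma~\ref{lem:vertex}(1). It is therefore a unique combination of the equations \eqref{eq:motion} for $D-u$, with coefficients that are linear in $x$ over $K_u$.

We obtain a dependence among the equations for $D$, with edge coefficients $\omega_e(x)$ and vertex coefficients $\omega_v(x)$, in which $\omega_u=0$. At $x=p_u$ this is the unique dependence of the circuit $D$, so every $\omega_e(p_u)$ is non-zero. Applying the same construction at any other vertex $v$ shows that $\omega_v(p_u)=0$. Hence $\omega_v$ vanishes identically by (G1). Collecting the coefficient of each $\mu_v$ gives \eqref{eq:eq}.
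\end{proof}

\subsection{Circuits with parallel edges}

\begin{lemma}\label{lem:four}
If $D$ has four parallel edges, then it is a Bottema cycle with $n=2$.
\end{lemma}

\begin{proof}
Let the gains be $g_0=1,g_1,g_2,g_3$. Lemma~\ref{lem:linear}, applied at both vertices, gives the matrix identities $\sum\omega_ig_i=0=\sum\omega_ig_i^{-1}$ with all $\omega_i\ne0$. For $\{i,j,k\}=\{1,2,3\}$ it follows that
\begin{equation}\label{eq:prod}
(\omega_0+\omega_ig_i^{-1})(\omega_0+\omega_ig_i)=(\omega_jg_j^{-1}+\omega_kg_k^{-1})(\omega_jg_j+\omega_kg_k).
\end{equation}

For $h\in\Gamma$ put $N_h=h+h^{-1}-(\tr h-1)$. Since $h$ has determinant $1$ and eigenvalue $1$, the Cayley--Hamilton theorem gives $(h-1)N_h=0$. If $N_h=0$, then $\tr h=3$ and $(h-1)^2=0$, so $\dim\Fix(h)\ge2$. Thus whenever $\Fix(h)$ is a line, it is the image of $N_h$. By (A2) this applies to all the elements below.

By \eqref{eq:prod}, the matrix $\omega_0\omega_iN_{g_i}-\omega_j\omega_kN_{g_j^{-1}g_k}$ is scalar. It has rank at most two, so it is zero. Hence $\Fix(g_i)=\Fix(g_j^{-1}g_k)$. Multiplying the factors of \eqref{eq:prod} in the other order gives $\Fix(g_i)=\Fix(g_jg_k^{-1})$.

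Let $\xi_i$ span $\Fix(g_i)$. Then $g_j\xi_i=g_k\xi_i$, and this vector is fixed by $g_jg_k^{-1}$. So it equals $\chi_i\xi_i$ for a scalar $\chi_i$, and $\chi_i\ne1$ by (A1). In particular the $\xi_i$ span distinct lines. If these lines lay in a plane, then $g_1$ would be scalar on that plane, although it has the eigenvalues $1$ and $\chi_2$ there. So the $\xi_i$ form a basis. Now $\chi_j\chi_k=\det g_i=1$ for each $i$, which forces $\chi_1=\chi_2=\chi_3=-1$. The gains therefore form a Klein four-group.
\end{proof}

\begin{lemma}\label{lem:two}
If $D$ has parallel edges and more than two vertices, then it is a Bottema cycle.
\end{lemma}

\begin{proof}
Suppose first that a vertex of the lift has neighbours $u,gu,hu,b$, with $b$ not over $u$. By \eqref{eq:eq}, some matrix in the span of $1,g,h$ has image $\RR p_b$. Up to scale, the singular matrices in this span form a variety over $K$ of dimension at most one. But the projective point $\RR p_b$ has transcendence degree two over $K$. So $D$ has no triple edges.

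Suppose next that a vertex of the lift has neighbours $u,gu,b,b'$, with $b,b'$ not over $u$. Let $\beta\neq 0$ be the ratio of the coefficients of its edges to $gu$ and to $u$. By \eqref{eq:eq}, the non-zero matrix $1+\beta g$ maps $\RR^3$ into the span of $p_b$ and $p_{b'}$. It is singular, so $\beta\in K$. Hence the span of $p_b$ and $p_{b'}$ contains a non-zero vector defined over $K$. By (G1), $b$ and $b'$ lie over the same vertex, say $b'=hb$. As $D$ is connected, it is a doubled cycle of some length $n\ge3$.

The same argument applies to the pair $b,hb$. So \eqref{eq:eq} says that $(1+\beta g)p_u$ and $(1+\beta'h)p_b$ are parallel, where $\beta,\beta'\in K$. By (G1), the two matrices have rank one and the same image. By (A2) and Lemma~\ref{lem:iso}(1), $g$ and $h$ are involutions with the same fixed line, and $\beta=\beta'=1$.

Now unroll the cycle to a path $(v_i)_{i\in\mathbb Z}$ in the lift, with $v_{i+n}=sv_i$ for some $s\in\Gamma$. Write $p_i=p_{v_i}$. The edge parallel to $\{v_i,v_{i+1}\}$ lifts to $\{v_i,r_iv_{i+1}\}$, and we have shown that
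\[
1+r_i=2o\otimes\ell_i,\qquad \ell_i(o)=1,
\]
with the same $o$ for all $i$. The two parallel edges have a common coefficient $\omega_i=\omega_{i+n}$. From $r_{i+n}=sr_is^{-1}$ we get $so=\chi o$ and $\ell_{i+n}=\chi\,\ell_i\circ s^{-1}$ for some scalar $\chi$. Equation \eqref{eq:eq} at $v_i$ reads
\[
\omega_{i-1}\ell_{i-1}(p_{i-1})=-\omega_i\ell_i(p_{i+1}).
\]
Multiplying these equations for $i=1,\dots,n$ gives
\[
\prod_{j=0}^{n-1}\ell_j(p_j)=(-1)^n\chi^2\prod_{j=0}^{n-1}\ell_{j-1}(p_j).
\]
By (G1) this is an identity of multilinear forms. So $\ell_j$ is proportional to $\ell_{j-1}$, and they are equal because both take the value $1$ at $o$. Hence all $r_j$ equal one involution $r$, which commutes with $s$. Also $(-1)^n\chi^2=1$, so $n$ is even and $\chi=\pm1$.

The gain group is $\langle r,s\rangle$, so $\chi=-1$ by (A1). On the invariant plane $\ker\ell_0$, the matrix $s$ then has determinant $-1$ and eigenvalue $1$. Thus $s$ is an involution different from $r$, and $D$ is a Bottema cycle.
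\end{proof}

\subsection{Simple circuits}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
By Lemmas~\ref{lem:four} and~\ref{lem:two}, it remains to derive a contradiction when $D$ is simple. Fix $u$, its neighbours $w_1,\dots,w_4$ in the lift, and the forms of Lemma~\ref{lem:linear}. Let $T_i$ be the set of neighbours of $w_i$ other than $u$. Its three members lie over distinct vertices other than $u$. Equation \eqref{eq:eq} has two consequences.
\begin{enumerate}
\item[(a)] For $c\in T_i$, the kernel of $\omega_{w_ic}$ is spanned by the positions of the other two members of $T_i$. By (G2), this kernel determines those two members.
\item[(b)] If a vertex of the lift lies neither over $u$ nor over a neighbour of $u$, then the forms on its four edges are proportional.
\end{enumerate}

Take two members $a,b$ of some $T_i$, and consider the edges of $D-u$ whose forms vanish at both $p_a$ and $p_b$. By (b), a vertex not adjacent to $u$ meets none or four of these edges. By (a), the vertex below $w_j$ meets one of them if $\{a,b\}\subseteq T_j$, and none otherwise. The sum of the degrees is even, so $\{a,b\}$ lies in a second triple $T_j$. It follows that either two of the four triples coincide, or they are the four triples of a four-element set.

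Suppose that $T_i=\{a_1,\dots,a_4\}\setminus\{a_i\}$ for all $i$. By (a), the forms on the three edges $a_iw_j$ with $j\ne i$ are not proportional. By (b), $a_i$ lies over a neighbour of $u$. Since $D$ has no loops, $a_i=\gamma_iw_i$ for some $\gamma_i\in\Gamma$. The edges $w_ia_j$ and $w_ja_i$ lie over the same edge of the simple graph $D$, so $\gamma_j=\gamma_i^{-1}$ for all $i\ne j$. Hence all the $\gamma_i$ are equal. Then $D$ is $K_5$ with a cyclic gain group, contrary to (A1).

So two vertices of the lift have the same neighbours. As $u$ was arbitrary, we may assume that they are $u$ and some $u'$. Then $u'$ belongs to every $T_i$. It does not lie over a neighbour of $u$, since $D$ has no loops. By (b) and (a), we get $T_1=T_2=T_3=T_4$. The lift thus contains a $K_{4,4}$, whose eight vertices lie over distinct vertices of $D$. So $D$ is a balanced $K_{4,4}$, again contrary to (A1).
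\end{proof}

\section{Bodies and the rank formula}\label{sec:bodies}

Let $G=(V,E)$ be a gain graph with no loop of identity gain, and let $Z$ be its space of motions at the generic placement $p$.

\subsection{Bodies and hinges}

For a linear map $X:Z\to\RR^3$, let $B_X$ be the set of vertices $a$ of the lift such that $\mu_a=\det(X(\mu),p_a,\cdot)$ for all $\mu\in Z$. A \emph{body} is a set $B=B_X$ with at least two members. Any two members determine $X$. Hence distinct bodies share at most one vertex, and each edge of the lift lies in exactly one body.

The group permutes the bodies by $\gamma B_X=B_{\gamma X}$. Let $\Gamma_B$ be the stabiliser of $B$ and put $d_B=d(\Gamma_B)$. Then $X$ takes its values in $\Fix(\Gamma_B)$. Let $V(B)\subseteq V$ be the image of $B$, and let $E_B\subseteq E$ be the set of edges that have a lift in $B$.

\begin{lemma}\label{lem:stab}
If $a$ and $\gamma a$ both lie in $B$, then $\gamma\in\Gamma_B$. Consequently, if $G$ is gain sparse, then $|E_B|\le2|V(B)|-d_B$.
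\end{lemma}

\begin{proof}
Let $B=B_X$. For $\mu\in Z$, the Killing field $(1-\gamma^{-1})X(\mu)$ vanishes at $p_a$, so it is a multiple of $p_a$. But the image of $1-\gamma^{-1}$ is a proper subspace defined over $K$, and so does not contain $p_a$. Thus $\gamma X=X$.

It follows that walks in $E_B$ lift to walks in $B$. So each component $H$ of $E_B$ has gain group conjugate to a subgroup of $\Gamma_B$, and $d(H)\ge d_B$. If $E_B\neq\emptyset$, sum \eqref{eq:count} over the components. If $E_B=\emptyset$, note that $|V(B)|\ge2$ or $d_B\le2$.
\end{proof}

Fix a finite set $\mathcal B$ of bodies, lying in distinct orbits, such that the sets $E_B$ with $B\in\mathcal B$ cover $E$. These sets then partition $E$. We shall prove the following formula.

\begin{theorem}\label{thm:rank}
We have
\[
\rank G=\sum_{B\in\mathcal B}\bigl(2|V(B)|-d_B\bigr)-k
\]
for some $k\geq 0$ with the following property. There are $k$ Bottema cycles on subsets of $V$, whose edges need not belong to $G$, such that each of their edges lifts into a body $B\in\mathcal B$ with $\Gamma_B=1$, and different edges use different bodies.
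\end{theorem}

A \emph{hinge} is a pair $(B,v)$ with $B\in\mathcal B$ and $v\in V(B)$. For each hinge choose $a=\gamma_{B,v}v\in B$. Take unknowns $\mu_v\in T_{p_v}\XX$ and $X_B\in\Fix(\Gamma_B)$, and impose for each hinge the equation
\begin{equation}\label{eq:hinge}
\mu_a=\det(X_B,p_a,\cdot)\qquad\text{in }T_{p_a}\XX.
\end{equation}
By Lemma~\ref{lem:stab}, a solution moves all of $B$ by $X_B$. So the solution space is isomorphic to $Z$.

A \emph{stress} is a linear dependence among the equations \eqref{eq:hinge}. Using the metric, we write it as a family of \emph{forces} $\varphi_{B,v}\in T_{p_a}\XX$. Its \emph{support} is the set of hinges at which the force is non-zero. Let $\Sigma$ be the space of stresses. Counting unknowns and equations gives
\begin{equation}\label{eq:rank}
\rank G=2|V|-\dim Z=\sum_{B\in\mathcal B}\bigl(2|V(B)|-d_B\bigr)-\dim\Sigma.
\end{equation}

\subsection{At least four forces meet at a stressed vertex}

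\begin{lemma}\label{lem:forces}
The support of a stress has either no hinges or at least four hinges at each vertex.
\end{lemma}

\begin{proof}
In this proof group elements act as isometries of $\XX$. Let $C_B$ be the identity component of the centraliser of $\Gamma_B$ in the isometry group. Its Lie algebra is $\Fix(\Gamma_B)$. Define
\[
\Phi(p',R)=\bigl(R_B^{-1}\gamma_{B,v}\,p'_v\bigr)_{(B,v)},\qquad p'\in\XX^V,\quad R\in\prod_{B\in\mathcal B}C_B .
\]
The derivative of $\Phi$ at $(p,1)$ is the system \eqref{eq:hinge}. By equivariance, its rank at $(p',R)$ equals its rank at $(p',1)$. This is largest at the generic point $p'=p$. So $\Phi$ has constant rank near $(p,1)$, and is locally a submersion onto a submanifold.

Given $\mu\in Z$, there is therefore a smooth path $(p(t),R(t))$ in the fibre of $\Phi$ through $(p,1)$ whose initial velocity is the solution of \eqref{eq:hinge} corresponding to $\mu$. Along this path the image of $d\Phi$ is constant, being the tangent space of the submanifold at one point. So a stress $\varphi$ is orthogonal to this image for all small $t$.

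Fix a vertex $v$, and for each hinge $(B,v)$ put
\[
h_B(t)=\gamma_{B,v}^{-1}R_B(t)\gamma_{B,v},\qquad F_B=d\gamma_{B,v}^{-1}(\varphi_{B,v})\in T_{p_v}\XX .
\]
Each $h_B(t)$ is an orientation-preserving isometry taking $p_v$ to $p_v(t)$. Varying $p'_v$ alone gives
\[
\sum_B dh_B(t)F_B=0\qquad\text{for all small }t.
\]
So it is impossible that exactly one $F_B$ is non-zero.

Suppose that exactly two or three are non-zero, among them $F_B$ and $F_{B'}$. Two or three vectors with fixed lengths and zero sum make fixed angles with each other. By continuity, $h_B(t)^{-1}h_{B'}(t)$ fixes both $p_v$ and $F_{B'}$, so it is the identity. Differentiating at $t=0$ shows that the bodies $\gamma_{B,v}^{-1}B$ and $\gamma_{B',v}^{-1}B'$ move by the same Killing field. This holds for every $\mu\in Z$, so these bodies are equal. But $B$ and $B'$ lie in different orbits.
\end{proof}

Let $S$ be the support of a non-zero stress. Let $\Sigma_S$ be the space of stresses supported within $S$, let $V_S$ be the set of vertices of $S$, and let $m_B$ be the number of hinges of $S$ on $B$. Consider the equations \eqref{eq:hinge} indexed by $S$, in the unknowns that they involve. They have a non-zero solution, because at least four different bodies occur, so they cannot all stay at rest under $Z$. Thus
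\[
1\le 2|V_S|+\sum_Bd_B-2|S|+\dim\Sigma_S,
\]
where the sum is over the bodies of $S$. By Lemma~\ref{lem:forces} we have $4|V_S|\le|S|=\sum m_B$. Hence
\begin{equation}\label{eq:key}
1\le\dim\Sigma_S+\sum_B\tau_B,\qquad\text{where }\tau_B=d_B-\tfrac32m_B .
\end{equation}
The inequality is strict if some vertex has more than four hinges in $S$.

The forces on $B$ do no total work on $\Fix(\Gamma_B)$. At a generic point, these Killing fields span a tangent subspace of dimension $\min(d_B,2)$. So $m_B=1$ implies $d_B\le1$, and there are three cases:
\begin{itemize}
\item $(d_B,m_B)=(3,2)$ and $\tau_B=0$;
\item $(d_B,m_B)=(1,1)$ and $\tau_B=-\frac12$;
\item $\tau_B\le-1$.
\end{itemize}
In the first two cases, the force at each hinge of $B$ is confined to a fixed line for all stresses in $\Sigma_S$. In the first case $\Gamma_B=1$, the two hinges determine a pair of vertices of $B$, and the forces act along the geodesic joining this pair. We call the orbit of the pair a \emph{bar}, and regard it as an edge with a gain.

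\subsection{The space of stresses}

A \emph{minimal support} is a support of a non-zero stress that is minimal under inclusion.

\begin{lemma}\label{lem:minimal}
If $S$ is a minimal support, then $\dim\Sigma_S=1$ and $(d_B,m_B)=(3,2)$ for all bodies of $S$. Their bars form an articulated circuit $D_S$, and $Z$ restricts onto the line of motions of $D_S$.
\end{lemma}

\begin{proof}
By minimality, a stress in $\Sigma_S$ is determined by its force at any one hinge of $S$. So $\dim\Sigma_S\le2$. If equality held, then no force would be confined to a line, and each of the at least four bodies would have $\tau_B\le-1$. This contradicts \eqref{eq:key}. Hence $\dim\Sigma_S=1$. Now \eqref{eq:key} forces every $\tau_B$ to be $0$ and every vertex of $V_S$ to have exactly four hinges.

The bars therefore form a loopless $4$-regular gain graph $D_S$. Its row dependences are the elements of $\Sigma_S$, so it is a circuit. Every motion in $Z$ restricts to a motion of $D_S$. Two lifted bars with a common end lie in different bodies, so some motion in $Z$ gives them different Killing fields. As the motions of $D_S$ form a line, the remaining claims follow.
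\end{proof}

By Theorem~\ref{thm:circuits}, each $D_S$ is a Bottema cycle.

\begin{lemma}\label{lem:disjoint}
Distinct minimal supports have no vertex in common.
\end{lemma}

\begin{proof}
Suppose that $D=D_S$ and $D'=D_{S'}$ share a vertex $v$. We first show that $V(D)=V(D')$. If not, then by symmetry there is a vertex $w\in V(D')\setminus V(D)$.

By (G2), a motion that vanishes at one end of a pair of parallel edges vanishes at the other end too. So motions of $D$, of $D'$ and of $D'-w$ are determined by their values at $v$. By Lemma~\ref{lem:minimal}, the motions of $D$ and of $D'$ span the same line in $T_{p_v}\XX$. This line is defined over $K_w$, since $w\notin V(D)$. Hence the restriction to $D'-w$ of a suitable non-zero motion of $D'$ is defined over $K_w$. This contradicts Lemma~\ref{lem:vertex}(2).

So $V(D)=V(D')$. If $S\ne S'$, then $D'$ has a bar $e$ that is not in $D$, and $e$ is preserved by the motion of $D$. Any row dependence among the bars of $D+e$ gives a stress, by assigning the forces along each bar to its body. A non-zero dependence gives a non-zero stress, because each body holds at most two of these bars and has trivial stabiliser.

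If $D$ has at least four vertices, choose a vertex $w$ of $D$ that is not an end of $e$. The equation of $e$ is a functional, defined over $K_w$, on the two-dimensional space of motions of $D-w$. It vanishes on the restriction of the motion of $D$, so it is zero by Lemma~\ref{lem:vertex}(2). Thus $(D-w)+e$ is dependent. This gives a minimal support whose vertices lie in $V(D)\setminus\{w\}$, contrary to the first part of the proof.

If $D$ has two vertices, take any edge $f$ of $D$. Then $(D-f)+e$ is dependent. The resulting stress involves at most four bodies and two vertices, so $(D-f)+e$ is a Bottema cycle. The gains of a Bottema cycle on two vertices form a coset of a Klein four-group, and any three of them determine the fourth. So $e=f$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $\Sigma_0\subseteq\Sigma$ be spanned by the stresses with minimal support. By Lemmas~\ref{lem:minimal} and~\ref{lem:disjoint}, its dimension is the number $k$ of minimal supports.

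Suppose that $\Sigma\ne\Sigma_0$, and choose $\varphi\in\Sigma\setminus\Sigma_0$ whose support $S$ is as small as possible. Let $j\ge1$ be the number of minimal supports contained in $S$. A stress in $\Sigma_S$ that vanishes at a given hinge of $S$ lies in $\Sigma_0$. So $\dim\Sigma_S\le j+2$.

Consider a body $B$ that holds $b\ge1$ bars of these $j$ cycles. The bars come from different cycles, so they are disjoint and $m_B\ge2b$. If $m_B=2$, then the forces of $\varphi$ on $B$ act along the bar. Subtracting a multiple of the stress of its cycle would then shrink the support of $\varphi$. So $m_B\ge3$ as well, whence $m_B\geq b+2$ and $\tau_B\le-\frac32b$. The cycles have at least $4j$ bars in total. Now \eqref{eq:key} gives $1\le j+2-6j$, which is false. Thus $\dim\Sigma=k$, and \eqref{eq:rank} is the required formula.

Finally, suppose that two minimal supports share a body $B$. Their union $S$ is the support of a stress, with $\dim\Sigma_S=2$ and $\tau_B=-3$. This contradicts \eqref{eq:key}. So all the bars lie in different bodies.
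\end{proof}

\subsection{The characterisation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:nec} shows that (1) implies (2). Conversely, let $G$ be gain sparse and dependent. By Lemma~\ref{lem:stab}, the integers $\delta_B=2|V(B)|-d_B-|E_B|$ are non-negative. By Theorem~\ref{thm:rank},
\[
0<|E|-\rank G=k-\sum_{B\in\mathcal B}\delta_B .
\]
The $k$ Bottema cycles use disjoint sets of bodies. So one of them, say $D$ with $n$ vertices, has $\delta_B=0$ for each of its $2n$ bodies.

For each of these bodies, $(V(B),E_B)$ is a balanced $(2,3)$-tight graph. It contains the ends of the corresponding edge of $D$, and its paths between them have the gain of that edge. Put $N=n+\sum(|V(B)|-2)$, summed over these bodies. The union of the $2n$ graphs is connected, has $2N$ edges, and has at most $N$ vertices. By gain sparsity it has exactly $N$ vertices. So the pieces overlap only as prescribed by $D$, and their union is a Bottema subgraph of $G$.

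The statements about isostatic and rigid graphs follow from the definitions, by taking a basis of the rows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
(1) A finite group of isometries of $\HH$ fixes a point. So a Klein four-group is generated by the reflections in two perpendicular lines. If $\Gamma$ has no such subgroup, then there are no Bottema graphs. If it has one, then the Bottema cycle on two vertices is dependent. That cycle is gain sparse, since its subgraphs with $1,2,3,4$ edges have $d=3,1,0,0$.

(2) The stabiliser of a non-zero Killing field of $\HH$ is a one-parameter group, extended by the reflection in the axis when the field is hyperbolic. A discrete subgroup of it without reflections is cyclic. With Lemma~\ref{lem:iso}(1), it follows that a subgroup $\Lambda\le\Gamma$ has $d(\Lambda)=3$, $1$ or $0$ according as it is trivial, non-trivial cyclic or non-cyclic. Now apply Theorem~\ref{thm:main}.
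\end{proof}

\section{Rigidity on closed hyperbolic surfaces}\label{sec:surface}

Let $M=\HH/\Gamma$ be a closed hyperbolic surface. Then $\Gamma$ is discrete and torsion-free, and $d(\Gamma)=0$. In particular there are no Bottema graphs.

Let $G$ be a simple graph and let $p:V\to\HH$ be generic. For each edge $uv$, exactly one point $\gamma p_v$ of the orbit of $p_v$ is nearest to $p_u$. Giving the edge the gain $\gamma$ yields a gain graph $G_p$, which describes the framework of shortest geodesics in $M$. We call a generic $p$ \emph{good} if $G_p$ is $\Gamma$-independent. We shall prove the following.

\begin{proposition}\label{prop:good}
Every simple $(2,0)$-sparse graph has a good placement.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
A good placement of a spanning $(2,0)$-tight subgraph gives a framework of rank $2|V|$, which is infinitesimally rigid. Conversely, an infinitesimally rigid framework has $2|V|$ independent rows, and their edges form a $(2,0)$-tight subgraph.
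\end{proof}

The conjecture in \cite{D} is phrased in terms of regular, continuously rigid placements. By the usual constant rank argument \cite{AR}, these are exactly the infinitesimally rigid ones.

We add one vertex $v$ at a time to a good placement $p$ of $G-v$. If $v$ has degree at most two, then any generic position works, by (G2). In general, the Voronoi diagrams of the orbits $\Gamma p_w$, for the neighbours $w$ of $v$, cut $\HH$ into open \emph{chambers}. In each chamber the nearest lifts of the neighbours are constant.

Since $\Gamma$ has no reflections, the bisector of $\gamma p_w$ and $\gamma'p_w$ varies with $p_w$. By genericity, walls of different diagrams therefore meet only in isolated points. So any two chambers meeting a connected open set $U$ are joined by a sequence of chambers meeting $U$, in which each step changes only one nearest lift.

\begin{lemma}\label{lem:three}
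Let $G$ be simple and $(2,\ell)$-sparse, where $\ell\in\{0,1\}$, and let $v$ have degree three. Let $p$ be a good placement of $G-v$ and let $U\subseteq\HH$ be non-empty, open and connected. Suppose that no position of $v$ in $U$ extends $p$ to a good placement. Then some body $B$ of $(G-v)_p$ with $d_B>\ell$ contains the nearest lifts of every chamber meeting $U$.
\end{lemma}

\begin{proof}
Place $v$ generically in $U$, with nearest lifts $w_1,w_2,w_3$. The rank increases by only two, so every motion $\mu$ of $(G-v)_p$ extends to $v$. Define $\nu_x$ by $\nu_x(p_{w_i})=-\mu_{w_i}(x)$. Then $\nu_x(x)=0$ at $x=p_v$. The motions of $(G-v)_p$ have a basis over $K_v$, so by (G1) this holds for all $x$. Hence $\nu_x=\det(X,x,\cdot)$ for some $X$, and $X$ agrees with $\mu$ at $w_1,w_2,w_3$. Thus the three lifts lie in one body. The bodies obtained from consecutive chambers share two vertices, so we get the same body $B$ throughout $U$.

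Apply Theorem~\ref{thm:rank} to $(G-v)_p$, with $B\in\mathcal B$. Here $k=0$ and the graph is independent, so Lemma~\ref{lem:stab} gives $|E_B|=2|V(B)|-d_B$. Adding $v$ and its three edges, sparsity gives $2|V(B)|-d_B+3\le2(|V(B)|+1)-\ell$. So $d_B>\ell$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
There is a $g\in\Gamma\setminus\{1\}$ such that every simple $(2,1)$-sparse graph has a good placement with all gains in $\langle g\rangle$.
\end{lemma}

\begin{proof}
Choose $x_0\in\HH$ and a point $y_0$ in the interior of a side of its Voronoi cell. The points of $\Gamma x_0$ nearest to $y_0$ are $x_0$ and $gx_0$, for some $g\ne1$. Hence the points of $\Gamma y_0$ nearest to $x_0$ are $y_0$ and $g^{-1}y_0$. For small $\varepsilon$, a placement in the union of the $\varepsilon$-discs about $x_0$ and $y_0$ has all its gains in $\{1,g,g^{-1}\}$. We show by induction on $|V|$ that a good placement in these discs exists for every small $\varepsilon>0$.

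There is a vertex $v$ of degree at most three, and we may assume that its degree is three. Place $G-v$ in the discs of radius $\delta$, where $\delta$ is much smaller than $\varepsilon$. By symmetry we may assume that some neighbour $w$ of $v$ lies near $x_0$. Let $U$ be the $\varepsilon$-disc about $y_0$. For small enough $\delta$, both $w$ and $gw$ occur as nearest lifts on $U$. A body $B$ containing both has $g\in\Gamma_B$, by Lemma~\ref{lem:stab}, and so $d_B\le1$. By Lemma~\ref{lem:three}, some position of $v$ in $U$ is good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
We use induction on $|V|$. A small perturbation preserves the gains and the independence of a good placement. So components can be placed separately, and we may assume that $G$ is connected.

A vertex of degree at most two can always be added. For a vertex of degree three, apply Lemma~\ref{lem:three} with $U=\HH$. A body $B$ containing all lifts of a vertex has $\Gamma_B=\Gamma$ and $d_B=0$, so a good position exists.

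It remains to treat a connected $4$-regular graph $G$. Every proper subgraph is then $(2,1)$-sparse. Choose a vertex $v$ with neighbours $w_1,\dots,w_4$, and place $G-v$ by Lemma~\ref{lem:cyclic}. Let $\Lambda$ be the stabiliser in $\Gamma$ of the line $\Fix(g)$, that is, of the axis of $g$. Then $g\in\Lambda$, and $\Lambda\ne\Gamma$ because $M$ is closed. To a chamber with nearest lifts $\gamma_iw_i$ attach the four cosets $\gamma_i\Lambda$.

Suppose that in every chamber at least three of the four cosets coincide. Changing one coset cannot change this majority coset, so it is the same for all chambers. But moving a chamber by $\gamma\in\Gamma$ multiplies its majority coset by $\gamma$. This forces $\Lambda=\Gamma$, a contradiction. So we can place $v$ generically in a chamber where no three of the cosets coincide.

We claim that the resulting placement $p$ is good. Otherwise $G_p$ contains a circuit $C$, in which $v$ has degree at least three. By Theorem~\ref{thm:main}, $|E(C)|>2|V(C)|-d(C)$. Since $G$ is $(2,0)$-sparse, $d(C)$ is $3$ or $1$.

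If $d(C)=3$, then $C$ is balanced and its proper subgraphs are $(2,3)$-sparse. So $C-v$ is connected, as a cut vertex would give $|E(C)|\le2|V(C)|-4$. Since $C$ is balanced, three of the nearest lifts are then joined by paths in the lift of $G-v$. All gains of $G-v$ lie in $\Lambda$, so these three lifts have the same coset. This is a contradiction.

If $d(C)=1$, then $|E(C)|\ge2|V(C)|$, so $C=G$. Let $X\ne0$ be fixed by the gain group of $G_p$ at $v$. Each component $H$ of $G-v$ is independent and has at least $2|V(H)|-2$ edges, and it is not a single vertex because $G$ is simple. So $H$ is not balanced. For each $i$, the gain group therefore contains $\gamma_ig^m\gamma_i^{-1}$ for some $m\ne0$, and so $X\in\gamma_i\Fix(g)$. Thus all four cosets coincide, again a contradiction.
\end{proof}

\end{document}
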